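\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Tree Conjecture for $\alpha>2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{network creation game} of Fabrikant et al., each of $n$ agents
pays $\alpha$ for every edge it builds, and also pays its total distance to the
other agents. The \emph{tree conjecture} asserts that all Nash equilibria are
trees once $\alpha>n$. Dippel and Vetta established this for $\alpha>2n$. We
give a short, self-contained proof of their theorem. The main new step compares
the connection cost of a vertex of degree two with those of its two neighbours.
The proof needs neither min-cycles nor a girth bound, and it ends with one
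application of the pigeonhole principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many networks are built by their own users, each of whom weighs the price of a
link against the shorter routes it provides. Fabrikant et al.~\cite{FLM03}
proposed a game that isolates this trade-off. One expects that expensive links
leave no room for cycles, but the price at which cycles disappear is still
unknown. This paper simplifies the proof of the best upper bound on that price.
We first recall the game and the history of the problem.

\subsection{The Network Creation Game}

The agents are the elements of a set $V$ of size $n$. Each agent $v$ buys a set
$E_v$ of edges incident to it, at a price of $\alpha$ per edge. The result is
the undirected graph $G=(V,\bigcup_v E_v)$. Write $d(u,v)$ for the distance in
$G$, which is infinite between different components. The \emph{connection cost}
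of $v$ is $D(v)=\sum_{x\in V}d(v,x)$, and its total cost is $\alpha|E_v|+D(v)$.

We call $G$ a \emph{Nash equilibrium graph} if no agent $v$ can lower its total
cost by changing $E_v$ alone. Such a graph is connected, and each of its edges
has exactly one buyer.

\subsection{The Tree Conjecture}

Fabrikant et al.~\cite{FLM03} showed that tree equilibria are within a constant
factor of the social optimum, and suggested that a large constant price should
force a tree. Albers et al.~\cite{AEE14} refuted this, while showing that a
price of order $n\log n$ does suffice. Mamageishvili et al.~\cite{MMM15} found
equilibria with cycles at $\alpha=n-3$. In its present form, the \emph{tree
conjecture} says that there are none for $\alpha>n$.

The first linear threshold, $273n$, is due to Mihal\'ak and
Schlegel~\cite{MS13}. It was lowered to $65n$ in~\cite{MMM15}, to $17n$ by
\`Alvarez and Messegu\'e~\cite{AM17}, and to $4n-13$ by Bil\`o and
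Lenzner~\cite{BL18}. Dippel and Vetta then reached $3n-3$~\cite{DV22} and
$2n$~\cite{DV24}. The last of these is still the best threshold reported by
Alimi et al.~\cite{ABGL26}, who recently showed that the price of anarchy is
unbounded for certain prices $\alpha=o(n)$.

\subsection{Our Contribution}

We give a simpler proof of the following theorem. The only previous proof that
we know of is the original one.

\begin{theorem}[Dippel and Vetta~\cite{DV24}]\label{thm:main}
For $\alpha>2n$, every Nash equilibrium graph on $n$ vertices is a tree.
\end{theorem}

We keep the framework of~\cite{DV24}, which refines the degree counting
of~\cite{MS13,MMM15}. Take a biconnected component $H$, and a shortest path tree
$T$ rooted at a vertex of least connection cost in $H$. Each edge of $H$ outside
$T$ forces nearby vertices to have degree at least three in $H$, and the aim is
to find more such vertices than $H$ can hold.

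The new ingredient is Lemma~\ref{lem:key}. The corresponding step
in~\cite{DV24} needs \emph{two} vertices of degree two among the buyer of a
non-tree edge, its parent and its grandparent, and it treats the three possible
pairs separately. We work with \emph{one} such vertex, and use the fact that
neither of its neighbours has smaller connection cost than the root. This shows
that the buyer never has degree two, and that a parent of degree two carries
more than half of the grandparent's subtree.

Two siblings cannot both carry more than half. Consequently our count has no
exceptional vertices, whereas in~\cite{DV24} these must be located at depth three
and charged to the root. We also do without min-cycles, the girth bound, the
bound of $n/2$ on subtree sizes, and the special choice of $T$. The remaining
tools are adapted from earlier papers. They are credited where they appear, and
all are proved in full.

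\subsection{Overview of Paper}

Section~\ref{sec:prelim} sets up notation and proves four elementary lemmas.
Section~\ref{sec:strategies} contains the two estimates on which the argument
rests. Section~\ref{sec:result} deduces Theorem~\ref{thm:main} by counting.

\section{Preliminaries}\label{sec:prelim}

From now on $\alpha>2n$, and $G$ is a Nash equilibrium graph that, for a
contradiction, contains a cycle. The symbols $d$ and $D$ always refer to $G$. If
a vertex $v$ sells $k$ of its edges and buys $\ell$ edges, then its new
connection cost is at least $D(v)+(k-\ell)\alpha$. This remains true if an edge
to be bought is already present, or is one of those sold.

\subsection{Biconnected Components}

Fix a biconnected component $H$ of $G$ with at least three vertices. Every path
between two vertices of $H$ lies in $H$. For $v\in H$, let $S(v)$ be the set of
vertices, including $v$, all of whose paths to $H$ pass through $v$. These sets
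partition $V$.

Let $r$ minimize $D$ over the vertices of $H$. A vertex of $H$ is \emph{thin} if
it is not $r$ and has degree two in $H$. All other vertices of $H$, including
$r$, are \emph{junctions}.

\subsection{Edge Ownership}

The first two lemmas restrict which edges a single vertex can buy. Both go back
to the work of Bil\`o and Lenzner~\cite{BL18} on critical pairs. The second also
appears within a proof in~\cite{DV22}.

\begin{lemma}[\cite{BL18}]\label{lem:reconnect}
Let $v\ne x$. Suppose that $v$ buys $vy_1,\dots,vy_k$, and that each $y_j$ has a
shortest path to $x$ avoiding $v$. Then $D(v)+(k-1)\alpha\le D(x)+n$.
\end{lemma}

\begin{proof}
Let $v$ sell these edges and buy $vx$. Consider a shortest path of $G$ that
starts at $x$ and visits $v$. If it continues from $v$ to some $y_j$, replace the
part up to $y_j$ by a shortest path avoiding $v$. Otherwise, replace the part up
to $v$ by the edge $xv$. Thus no distance from $x$ grows, and the new connection
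cost of $v$ is at most $D(x)+n$.
\end{proof}

\begin{lemma}[\cite{BL18,DV22}]\label{lem:siblings}
Suppose that $u$ buys the edges to two of its children $v_1,v_2$ in a shortest
path tree with any root. Then no edge of $G$ joins the subtrees of $v_1$ and
$v_2$.
\end{lemma}

\begin{proof}
Suppose that $x$, in the subtree of $v_1$, buys an edge to $y$, in the subtree of
$v_2$. The tree path from $y$ to $u$ avoids $x$, so Lemma~\ref{lem:reconnect}
gives $D(x)\le D(u)+n$.

The edge $xy$ followed by the tree path to $v_2$ avoids $u$ and has length
$d(u,y)\le d(u,x)+1$. No path from $x$ to $v_2$ through $u$ is shorter. So $v_2$
has a shortest path to $x$ avoiding $u$, as does $v_1$ along the tree. Now
Lemma~\ref{lem:reconnect} gives $D(u)+\alpha\le D(x)+n$. Adding the two
inequalities yields $\alpha\le 2n$, a contradiction.
\end{proof}

\subsection{The Shortest Path Tree \texorpdfstring{$T$}{T}}

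Let $T$ be any shortest path tree of $G$ rooted at $r$. It induces a spanning
tree of $H$, and it contains every edge at $r$. Let $T(v)$ be the vertex set of
the subtree rooted at $v$. For $x\in T(v)$, the tree path from $v$ to $x$ has
length $d(v,x)=d(r,x)-d(r,v)$.

Adapting the sets $X_i$ of~\cite{DV24}, we say that an edge $uv$ of $H$, bought
by $u$, has
\begin{itemize}
\item \emph{type $0$} if it is not in $T$, in which case it is also called an
\emph{out-edge};
\item \emph{type $1$} if $v$ is a child of $u$ and buys an edge of type $0$;
\item \emph{type $2$} if $v$ is a thin child of $u$ and buys an edge of type $1$.
\end{itemize}
An edge has at most one type. An edge $uv$ of type $i$ \emph{leads to} an
out-edge whose buyer is $i$ levels below $u$. Put $T(uv)=\emptyset$ if $uv$ is an
out-edge, and $T(uv)=T(v)$ if $v$ is a child of $u$.

An out-edge offers a detour around any edge that leads to it.

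\begin{lemma}[cf.~\cite{MMM15,DV24}]\label{lem:detour}
Suppose that a vertex sells one or two edges, each of type at most $2$. Then
$d(r,x)$ grows by at most $2i$ if $x\in T(e)$ for a sold edge $e$ of type $i$,
and is unchanged for all other $x$.
\end{lemma}

\begin{proof}
Vertices outside the sets $T(e)$ keep their tree paths to $r$. Let $uv$ be a sold
edge of type $i\ge1$, leading to the out-edge $wy$ bought by $w$. Since $T$ is a
shortest path tree, $y\notin T(w)$. If $i=2$, the only other vertex of $H$ in
$T(v)$ is the parent $v$ of $w$. So $y\notin T(v)$ in either case. By
Lemma~\ref{lem:siblings}, $y$ does not lie below a second sold edge either. We
can therefore follow $T$ from $r$ to $y$, cross to $w$, and climb to $v$. This
takes at most $(d(r,w)+1)+1+(i-1)=d(r,v)+2i$ steps, and the subtree of $v$ is
intact.
\end{proof}

The last preliminary lemma uses the familiar swap that bypasses a vertex of
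degree two.

\begin{lemma}[cf.~\cite{MMM15,DV24}]\label{lem:bypass}
Let $z$ be thin, with parent $u$, and suppose that $z$ buys its other edge $zw$
of $H$. Then $u$ buys $uz$. Moreover, the set $B=\{x: d(u,x)=d(w,x)+2\}$
satisfies $T(zw)\subseteq B$ and $|B|\le|S(z)|$.
\end{lemma}

\begin{proof}
In a shortest path tree rooted at $z$, the subtrees of $u$ and $w$ cover the
connected graph $H-z$, so an edge joins them. By Lemma~\ref{lem:siblings}, $z$
does not buy both $zu$ and $zw$. Hence $u$ buys $uz$.

Let $u$ sell $uz$ and buy $uw$. Its distance to each vertex of $B$ falls by one,
and its distance to each vertex of $S(z)$ grows by at most one. No other distance
from $u$ grows, because a path that starts with $uz$ and ends outside $S(z)$ must
continue with $zw$. Thus $|B|\le|S(z)|$. Finally, the tree path from $u$ to any
$x\in T(zw)$ is a shortest path beginning $u,z,w$, so $x\in B$.
\end{proof}

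\section{The Deviation Strategies}\label{sec:strategies}

This section proves one estimate for a vertex that buys two edges, and one for a
thin vertex. In both we let a vertex buy an edge to $r$. This offers it a route
of length $1+d(r,x)$ to each $x$, for a total of $D(r)+n$. We then add the
detours of Lemma~\ref{lem:detour} and subtract what can be saved by walking
along $T$.

\subsection{Vertices that Buy Two Edges}

The next lemma is a variant of the observations in~\cite[Section~3.2]{DV24} and
uses the same deviations. We do not need to treat two edges of type~$2$.

\begin{lemma}\label{lem:two}
No vertex buys an edge $e_1$ of type at most $2$ and a different edge $e_2$ of
type at most $1$.
\end{lemma}

\begin{proof}
Suppose that $u$ does. Put $h=d(r,u)$ and $t_j=|T(e_j)|$, so that
$t_1+t_2\le n$. Let $e_1$ lead to an out-edge bought by $w$, and let $w$ sell
that edge and buy $wr$. The tree $T$ is intact. Along it, $w$ reaches each
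$x\in T(e_1)$ within $1+d(r,x)-(h+1)$ steps, and each $x\in T(e_2)$ within
$2+d(r,x)-h$ steps. Hence
\[
D(r)\le D(w)\le D(r)+n-(h+1)t_1-(h-1)t_2 .
\]
Writing $L=4t_1+2t_2$, this rearranges to
\[
L\le n+(3-h)(t_1+t_2).
\]
By Lemma~\ref{lem:detour}, selling $e_1$ and $e_2$ adds at most $L$ to the
connection cost of $r$. If $h\ge3$, let $u$ sell both edges and buy $ur$. Then
\[
D(u)+\alpha\le D(r)+n+L\le D(r)+2n .
\]
If $h\le2$, let $u$ sell both edges and use its tree path to $r$. Then
\[
D(u)+2\alpha\le D(r)+hn+L\le D(r)+4n .
\]
As $D(u)\ge D(r)$, either inequality contradicts $\alpha>2n$.
\end{proof}

\subsection{Vertices of Degree Two}

We come to the key lemma. When a thin vertex sells its edge, a large set $C$ of
vertices may each move one step further away. But a large $C$ also makes the
connection cost of the thin vertex exceed that of $r$, and then an edge to $r$
becomes attractive. The two effects cancel.

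\begin{lemma}\label{lem:key}
Let $z$ be thin, with parent $u$, and suppose that $z$ buys an edge $zw$ of type
at most $1$. Then $zw$ has type $1$, and $|T(z)|>\frac12|T(u)|$.
\end{lemma}

\begin{proof}
Put
\[
h=d(r,z),\qquad m=|S(z)|,\qquad t=|T(zw)|,\qquad s=|T(u)\setminus T(z)|,
\]
so that $h\ge1$ and $|T(z)|=m+t$. Let
\[
B=\{x: d(u,x)=d(w,x)+2\},\qquad C=\{x: d(u,x)=d(w,x)+1\}.
\]
Lemma~\ref{lem:bypass} gives $t\le|B|\le m$. Since $z$ is thin,
\begin{align*}
d(u,x)=d(w,x)&=d(z,x)+1 &&\text{for } x\in S(z),\\
\min\{d(u,x),d(w,x)\}&=d(z,x)-1 &&\text{for } x\notin S(z).
\end{align*}
In particular $S(z)$, $B$ and $C$ are disjoint, and $d(u,x)=d(z,x)$ for
$x\in C$.

First, compare $z$ with its neighbours. The quantity $2d(z,x)-d(u,x)-d(w,x)$
equals $-2$ on $S(z)$, equals $1$ on $C$, and is non-negative elsewhere. Summing
over $x$ and using $D(u),D(w)\ge D(r)$, we get
\begin{equation}\label{eq:compare}
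|C|\le 2m+2\bigl(D(z)-D(r)\bigr).
\end{equation}

Second, let $z$ sell $zw$. If $x\notin B\cup C$, then $d(u,x)\le d(w,x)$, so $z$
does not need $zw$ for a shortest path to $x$. If $x\in C$, going through $u$
costs one extra step. If $x\in B$, then $z$ can go through $r$. As
$h+d(r,x)\le 2h+d(z,x)$, this costs at most $2h$ extra steps, plus two more when
$x\in T(zw)$, by Lemma~\ref{lem:detour}. Therefore
\begin{equation}\label{eq:sell}
\alpha\le 2h|B|+2t+|C|.
\end{equation}

Third, let $z$ instead sell $zw$ and buy $zr$. Compared with $1+d(r,x)$, it loses
at most two steps for $x\in T(zw)$. Walking along $T$, it saves $h+1$ steps for
$x\in S(z)$, and $h-1$ steps for $x\in T(u)\setminus T(z)$. Therefore
\begin{equation}\label{eq:swap}
D(z)-D(r)\le n+2t-(h+1)m-(h-1)s.
\end{equation}

Combining \eqref{eq:compare}, \eqref{eq:sell} and \eqref{eq:swap} with
$|B|\le m$ gives
\[
\alpha\le 2(h+1)m+2t+2\bigl(D(z)-D(r)\bigr)\le 2n+6t-2(h-1)s .
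\]
Hence $3t>(h-1)s$. In particular $t>0$, so $zw$ has type $1$.

Now suppose that $|T(z)|\le\frac12|T(u)|$. Then $s\ge m+t\ge2t$, which forces
$h\le2$. Since $|B|+|C|\le n-m$, inequality \eqref{eq:sell} yields
\[
\alpha\le 3m+2t+(n-m)=n+2|T(z)|\le n+|T(u)|\le 2n,
\]
a contradiction.
\end{proof}

\section{The Tree Conjecture for \texorpdfstring{$\alpha>2n$}{alpha > 2n}}
\label{sec:result}

It remains to count. We first pair each out-edge with an edge of $T$ just above
it, in such a way that both are bought by junctions.

\begin{lemma}\label{lem:partner}
Let $w$ buy an out-edge $wy$, and let $z$ be the parent of $w$. Then $w$ is a
junction, and $z$ buys $zw$, which has type $1$. If $z$ is thin, then its parent
$u$ is a junction, $u$ buys $uz$, which has type $2$, and
$|T(z)|>\frac12|T(u)|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, $w$ is not thin. The tree paths from $y$ and $z$ to $r$
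avoid $w$. So if $w$ bought $wz$ as well, Lemma~\ref{lem:reconnect} would give
$D(w)+\alpha\le D(r)+n$, contrary to the choice of $r$. Hence $z$ buys $zw$.

Let $z$ be thin. Then $u$ buys $uz$ by Lemma~\ref{lem:bypass}, and
$|T(z)|>\frac12|T(u)|$ by Lemma~\ref{lem:key}. If $u$ were thin,
Lemma~\ref{lem:bypass} applied to $u$ would give
$|T(z)|\le|S(u)|=|T(u)|-|T(z)|$, a contradiction.
\end{proof}

The theorem now follows from the pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta\ge1$ be the number of out-edges. Then $H$ has $|V(H)|-1+\beta$ edges,
so
\[
\sum_{v\in H}\bigl(\deg_H(v)-2\bigr)=2\beta-2 .
\]
Every term is non-negative, and every junction other than $r$ contributes at
least one. Thus there are at most $2\beta-1$ junctions.

In the notation of Lemma~\ref{lem:partner}, define the \emph{partner} of the
out-edge $wy$ to be $zw$ if $z$ is a junction, and $uz$ if $z$ is thin. The
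partner determines $w$: for type $1$ it is the lower end, and for type $2$ it is
the only child in $H$ of the lower end. By Lemma~\ref{lem:two}, $w$ buys only one
out-edge. So the out-edges and their partners are $2\beta$ distinct edges, each
bought by a junction.

Some junction $u$ therefore buys two of them. By Lemma~\ref{lem:two}, both have
type $2$. They join $u$ to distinct children $z$ and $z'$. By
Lemma~\ref{lem:partner}, each of the disjoint sets $T(z)$ and $T(z')$ contains
more than half of $T(u)$. This is impossible, so $G$ has no cycle. Being
connected, it is a tree.
\end{proof}

\section{Conclusion}

We have reproved the tree conjecture for $\alpha>2n$ from two local estimates and
a count. The range $n<\alpha\le2n$ remains open. The full strength of
$\alpha>2n$ is invoked directly only in Lemmas~\ref{lem:siblings},
\ref{lem:two} and~\ref{lem:key}, so these are the three statements that would
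have to be sharpened to lower the threshold by this route.

\end{document}
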